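# A short proof that local search approximates Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groß, Gupta, Kumar, Matuschke, Schmidt, Schmidt and Verschae proved that Steiner Forest has a non-oblivious local search algorithm with constant locality gap that can be implemented in polynomial time. Their locality gap is 46, and their polynomial-time ratio is $69+\varepsilon$. We give a short, self-contained proof of this theorem with the constants $4$ and $4+\varepsilon$. We use the same potential function and slightly different moves. The proof needs no matching theorem, tree packing or $k$-MST subroutine.

## 1. Introduction

In the Steiner Forest problem we are given a connected graph with nonnegative rational edge lengths and a set of *demands*, each a pair of distinct vertices. We seek a shortest subgraph that connects every demand. Its length is denoted by $\mathrm{OPT}$. The ends of the demands are the *terminals*, and $n$ is their number.

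**Previous work.** Agrawal, Klein and Ravi [1] gave a primal–dual 2-approximation, which Goemans and Williamson [5] generalized. Ahmadi et al. [2] broke the factor 2, and Gupta and Traub [8] reached 1.994. Both improvements build on moat growing; the local search step in [2] modifies a moat-growing execution. Gupta and Kumar [7] gave a greedy constant-factor algorithm.

Groß et al. [6] showed that local search on the forest itself also achieves a constant factor. Their algorithm adds and deletes edges to decrease the potential "length plus width", and finally discards unneeded edges. They prove a locality gap of 46. Using an approximation algorithm for weighted $k$-MST, they obtain the ratio $69+\varepsilon$ in polynomial time. I know of no later simplification or improvement of their analysis.

**Results.** We prove their main theorem in the following stronger form.

> **Theorem 1.** There is a local search algorithm for Steiner Forest, with the potential of [6], that has the following properties.
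>
> 1. Every local optimum has length at most $4\,\mathrm{OPT}$ once its inessential edges are discarded.
> 2. A best move can be found in polynomial time. For every $\varepsilon\in(0,1]$, running the algorithm on rounded lengths gives a $(4+\varepsilon)$-approximation after $O(n^2/\varepsilon)$ moves.

Two new arguments make the proof short.

* **One count handles a single tree** (Lemma 3). We treat lengths and widths together, one threshold at a time. This replaces the Hall-type argument, the structural case analyses and the separate charging of widths in [6].
* **One recurrence handles many trees** (Lemmas 2 and 4). We eliminate the trees from narrowest to widest, in the manner of Floyd–Warshall. This replaces the tree-packing algorithm, the induction over guarded circuits and the $k$-MST subroutine.

The simplification does not depend on changing the moves. Section 7 uses the same lemmas to obtain a locality gap of 8 for the move types of [6].

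**Credit.** The potential, the grouping of tree edges into classes and the plan of splitting the optimum among the trees come from [6]. That plan has a precursor in [7]. The degree count is in the spirit of [1, 5]. The observation that adding a demand edge between two components cannot raise the potential appears in [3]. Dezfuli et al. [4] use vertex elimination to build a tree that competes with a collection of walks, for a prize-collecting problem. No result of these papers is assumed below.

## 2. The algorithm

Let $V$ be the set of terminals and $d$ their shortest-path distance. As in [6], we work in the complete graph on $V$. At the end, each chosen edge is replaced by a shortest path of the input graph. The value $\mathrm{OPT}$ always refers to the input graph.

A forest *on* a set spans that set, and its isolated vertices count as components. We identify a tree with its vertex set or edge set when convenient.

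### The potential

The *width* of a nonempty set $U\subseteq V$ is
$$w(U)=\max\{d(s,t): \{s,t\}\text{ is a demand with } s\in U\}.$$
We do not require $t\in U$. For a forest $H$ and edge lengths $\ell$, put
$$\phi_\ell(H)=\ell(H)+\sum_{C\text{ component of }H}w(C).$$
The potential is $\phi=\phi_d$. Joining two components lowers the sum of widths by the smaller of their two widths.

A set is *closed* if no demand has exactly one end in it. A forest on $V$ is *feasible* if all its components are closed. An edge of a feasible forest $A$ is *essential* if deleting it separates some demand. The essential edges form a feasible forest $A^\circ$, the union of the paths in $A$ between the ends of the demands.

For distinct edges $e,e'$ of a tree $T$, let $K(e,e')$ be the component of $T-e-e'$ that lies between them. If $S=\{e_1,\dots,e_k\}$ lies in this order on a path of $T$, the *gaps* of $S$ are the sets $K(e_{a-1},e_a)$ for $2\le a\le k$.

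### Reduced lengths

Let $A$ be the current feasible forest. Number its trees $T_1,\dots,T_p$ so that their widths satisfy $w_1\le\dots\le w_p$. All ties, here and below, are broken by a fixed rule. Let $V_j$ be the set of vertices of $T_j,\dots,T_p$, with $V_{p+1}=\emptyset$.

Define lengths $d_j$ on pairs of distinct vertices of $V_j$ by $d_1=d$ and
$$d_{j+1}(x,y)=\min\bigl\{\,d_j(x,y),\ \ d_j(x,T_j)+d_j(y,T_j)-w_j\,\bigr\},\tag{1}$$
where $d_j(x,T_j)=\min_{z\in T_j}d_j(x,z)$. The idea is that a connection may pass through $T_j$ for free, and by absorbing $T_j$ it saves $w_j$ in the potential.

### Links

For $u\in T_j$ and $v\in V_j\setminus\{u\}$, we unfold (1) into a tree that contains $u$ and $v$, called their *link*. It consists of a set $Y$ of *link edges* and some *absorbed* trees $T_i$ with $i<j$.

Start with the single link edge $uv$, and perform rounds $i=j-1,\dots,1$. At the start of round $i$, the link has all its vertices in $V_{i+1}$. For $x\in V_{i+1}$, let $x'$ be a $d_i$-nearest vertex of $T_i$. Consider the link edges $xy$ present at the start of the round that satisfy $d_{i+1}(x,y)<d_i(x,y)$, and process them one at a time:

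* For the first such edge, absorb $T_i$ and replace $xy$ by the two link edges $xx'$ and $yy'$.
* For each later one, deleting $xy$ cuts exactly one of its ends, say $x$, off from $T_i$. Replace $xy$ by the link edge $xx'$.

Both operations keep the link a tree.

### Moves

Choose $u\in T_j$ and $v\in V_j\setminus\{u\}$, and let $Y$ be the set of link edges of their link.

* **Join.** If $v\notin T_j$, move to $A\cup Y$.
* **Swap.** If $v\in T_j$, choose a nonempty set $S$ of edges on the $u$–$v$ path of $T_j$ whose gaps are all closed, and move to $(A\setminus S)\cup Y$.

A join clearly gives a feasible forest. A swap replaces $T_j$ and the absorbed trees by the gaps of $S$ and one further tree, which contains $u$ and $v$. That tree is closed because the old trees and the gaps are closed. So a swap also gives a feasible forest.

The algorithm makes moves that decrease $\phi$ until none exists. It then outputs $A^\circ$.

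## 3. What local optimality gives

**Lemma 2.** *If $A$ is a local optimum, then for every $j$ we have $0\le d_j\le d$ and*
$$d_j(x,T_j)\ge w_j\qquad\text{for all }x\in V_{j+1}.\tag{J}$$
*Moreover, if $u,v\in T_j$ and $S$ is a nonempty set of edges on the $u$–$v$ path of $T_j$ whose gaps are closed, then*
$$d(S)\le d_j(u,v)+\sum_{K\text{ gap of }S}w(K).\tag{S}$$

*Proof.* We use induction on $j$, so assume (J) for all $i<j$. In these earlier steps the second term of the minimum in (1) is nonnegative. Hence $0\le d_j\le d$.

Consider the link of $u\in T_j$ and $v\in V_j\setminus\{u\}$. We compare the $d_{i+1}$-length of its link edges before round $i$ with their $d_i$-length after that round.

* An untouched edge keeps its length.
* The first replacement adds exactly $w_i$, since $d_i(x,x')+d_i(y,y')=d_{i+1}(x,y)+w_i$.
* A later replacement does not increase the length, since by (J),
$$d_i(x,x')=d_{i+1}(x,y)+w_i-d_i(y,T_i)\le d_{i+1}(x,y).$$

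Summing over the rounds gives
$$d(Y)-\sum_{T_i\text{ absorbed}}w_i\ \le\ d_j(u,v).\tag{2}$$

A join merges $T_j$ and the absorbed trees into the tree of $v$, which is at least as wide as each of them. By (2), it changes $\phi$ by at most $d_j(u,v)-w_j$. The change is nonnegative at a local optimum, which proves (J).

A swap replaces $T_j$ and the absorbed trees by the gaps and one tree of width at most $w_j$. By (2), it changes $\phi$ by at most $d_j(u,v)-d(S)+\sum_K w(K)$. This proves (S). ∎

## 4. One tree

The comparison forest $H$ in the next lemma need not connect any demand. This will make it easy to split the optimum among the trees.

**Lemma 3.** *Let $T$ be a tree of a feasible forest, and let $T^\circ$ be its set of essential edges. Let $\ell$ be lengths on pairs of vertices of $T$ such that $0\le\ell\le d$ and (S) holds in $T$ with $\ell$ in place of $d_j$. Then every forest $H$ on the vertices of $T$ satisfies*
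$$d(T^\circ)\le 2\,\phi_\ell(H).$$

*Proof.* We may assume that $H$ minimizes $\phi_\ell$ and, subject to that, has as many edges as possible. Then $H$ has two properties.

**(a)** *$H$ connects every demand in $T$.* Otherwise, add the edge $st$ of a separated demand. Both components it joins have width at least $d(s,t)\ge\ell(s,t)$, so $\phi_\ell$ does not increase. This contradicts the choice of $H$.

**(b)** *Every edge $f$ in a component $C$ of $H$ has $\ell(f)\le w(C)$.* Otherwise, deleting $f$ decreases $\phi_\ell$.

**Charges.** An edge $uv$ of $H$ *covers* the edges on the $u$–$v$ path of $T$. By (a), every essential edge is covered. Put two covered edges in the same *class* if they are covered by the same edges of $H$.

An edge of $H$ leaves $K(e,e')$ if and only if it covers exactly one of $e$ and $e'$. Hence, for distinct covered edges,
$$e,e'\text{ are in the same class}\iff\text{no edge of $H$ leaves }K(e,e').\tag{3}$$

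Fix a class. Let $uv\in H$ be an $\ell$-shortest edge covering it, and put $\beta=\ell(u,v)$. List the class as $e_1,\dots,e_k$ along the $u$–$v$ path of $T$. Its gaps are closed, by (3) and (a). Define the charges
$$c(e_1)=\beta,\qquad c(e_a)=\min\{\beta,\ w(K(e_{a-1},e_a))\}\quad(2\le a\le k).$$

Cut the list into blocks, starting a new block at every edge of charge $\beta$. The total charge of a block $S$ is $\beta$ plus the widths of the gaps of $S$. By (S), this is at least $d(S)$. Summing over all blocks of all classes gives
$$d(T^\circ)\le\sum_{e\text{ covered}}c(e)=\int_0^\infty|E_r|\,dr,\qquad\text{where }E_r=\{e:c(e)>r\}.\tag{4}$$

**Counting.** Fix $r\ge0$. Call an edge of $H$ *long* if its $\ell$-length exceeds $r$, and a component of $H$ *wide* if its width exceeds $r$. Let $N(r)$ be the number of long edges plus the number of wide components. Then $\int_0^\infty N(r)\,dr=\phi_\ell(H)$. By (4), it suffices to show that $|E_r|\le 2N(r)$. We may assume $E_r\neq\emptyset$.

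By (b), every long edge lies in a wide component. Deleting the long edges therefore splits the wide components into exactly $N(r)$ parts, which we call *clusters*.

Call the components of $T-E_r$ *pieces*. They are the nodes of a tree with edge set $E_r$. An edge $f\in H$ between two different pieces covers some $e\in E_r$, so $\ell(f)\ge c(e)>r$ and $f$ is long. Hence every cluster lies within one piece.

We claim that *every piece $U$ of degree at most two contains a cluster.*

If an edge of $H$ leaves $U$, then that edge is long, and its end in $U$ belongs to a cluster. So suppose that no edge of $H$ leaves $U$. Then $U$ is not a leaf, because every edge of $E_r$ is covered. By (3), its two boundary edges are members $e_a,e_b$ of one class, with $a<b$. Thus $U=K(e_a,e_b)$ contains $K(e_{b-1},e_b)$, and so $w(U)\ge c(e_b)>r$. Therefore $U$ meets a wide component of $H$, and hence contains a cluster. This proves the claim.

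A tree has fewer nodes of degree at least three than leaves, so at least half of the pieces have degree at most two. There are $|E_r|+1$ pieces, and therefore $|E_r|+1\le 2N(r)$. ∎

## 5. Splitting the optimum among the trees

A *path cover* of a set is a forest on that set whose components are paths, possibly single vertices.

**Lemma 4.** *Assume (J) for all $j$. For every path cover $P$ of $V$, there are forests $H_j$ on the vertices of $T_j$ such that*
$$\sum_{j=1}^p\phi_{d_j}(H_j)\le\phi_{d_1}(P).$$

*Proof.* We use only the following consequences of (J) and (1). They hold for $x,y\in V_{j+1}$ with $y\ne x$, and $a,b\in T_j$:
$$\begin{aligned}
d_{j+1}(x,y)&\le d_j(x,y),\\
w_j&\le d_j(x,a),\\
d_{j+1}(x,y)+w_j&\le d_j(x,a)+d_j(b,y).
\end{aligned}\tag{5}$$

Put $P_1=P$. Given the path cover $P_j$ of $V_j$, let $H_j$ be its restriction to the vertices of $T_j$. Obtain the path cover $P_{j+1}$ of $V_{j+1}$ by skipping these vertices in every path. It suffices to prove
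$$\phi_{d_j}(H_j)+\phi_{d_{j+1}}(P_{j+1})\le\phi_{d_j}(P_j),$$
since these inequalities telescope and $P_{p+1}$ is empty.

Edges of $P_j$ that survive in $H_j$ or $P_{j+1}$ get no longer. Each path of $P_{j+1}$ is no wider than the path it came from. It remains to pay, for each component $R$ of $H_j$, for its width $w(R)\le w_j$ and for the new edge that skips $R$, if there is one.

* If $R$ is a whole path of $P_j$, its width is already counted on the right.
* If $R$ is attached to the rest of its path by one edge, that edge disappears. It pays for $w_j$, by the second line of (5).
* If $R$ is attached by two edges $xa$ and $by$, both disappear. They pay for $w_j$ and the new edge $xy$, by the third line of (5).

Each disappearing edge has exactly one end in $T_j$, so none is used twice. ∎

**Proof of Theorem 1(1).** Let $A$ be a local optimum. By Lemma 2, we may apply Lemma 4, and also Lemma 3 to each $T_j$ with $\ell=d_j$. For every path cover $P$ of $V$, this gives
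$$d(A^\circ)=\sum_j d(T_j^\circ)\le2\sum_j\phi_{d_j}(H_j)\le2\,\phi(P).\tag{6}$$

Now take an optimal Steiner forest in the input graph. Consider one of its trees that contains terminals. Let $L$ be its length, and let $\{s,t\}$ be a demand in it with $d(s,t)$ largest.

Double all edges of this tree that are not on its $s$–$t$ path. The result has an Euler trail from $s$ to $t$, of length at most $2L-d(s,t)$. Listing the terminals in order of first visit gives a path of at most this length and of width $d(s,t)$. Its potential is therefore at most $2L$.

These paths form a path cover $P^*$ of $V$ with $\phi(P^*)\le2\,\mathrm{OPT}$. By (6), $d(A^\circ)\le4\,\mathrm{OPT}$. ∎

## 6. Running time

**Proof of Theorem 1(2).** The lengths $d_j$ and the $O(n^2)$ links can be computed directly from their definitions. The numbers have polynomial size, since each step of (1) at most doubles the largest absolute value and adds $w_j$. In particular, all joins can be tested in polynomial time.

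To find the best swap, try all choices of $u$ and $v$, and of the first edge $e$ and last edge $e'$ of $S$, allowing $e=e'$. These choices determine the new tree that contains $u$ and $v$. For $S=\{e_1,\dots,e_k\}$, the new potential is then a constant plus
$$\sum_{a=2}^k\bigl(w(K(e_{a-1},e_a))-d(e_a)\bigr).$$
Minimizing this sum is a shortest $e$–$e'$ path problem in an acyclic digraph. Its nodes are the edges of the $u$–$v$ path. It has an arc from $f$ to a later edge $f'$ whenever $K(f,f')$ is closed, with cost $w(K(f,f'))-d(f')$. So a best move can be found in polynomial time.

To bound the number of moves we use standard rounding, as in [6]. Start from a spanning forest of the graph on $V$ whose edges are the demands. Let $W=w(V)$, so that $W\le\mathrm{OPT}$. If $W=0$, the starting forest is optimal. Otherwise put $\eta=\varepsilon W/(2n)$ and round all distances up to multiples of $\eta$. Run the algorithm with the rounded distances $\hat d$ and the corresponding widths and potential $\hat\phi$.

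The potential of any forest on $V$ is a sum of exactly $n$ distances, one for each edge and one for each component. So initially $\hat\phi\le n(W+\eta)$. Every improving move lowers $\hat\phi$ by at least $\eta$, so there are at most $2n^2/\varepsilon+n$ moves.

The proof of (6) used only that $d$ is symmetric and nonnegative, so it applies to $\hat d$. The output therefore satisfies
$$d(A^\circ)\le\hat d(A^\circ)\le2\hat\phi(P^*)\le2\phi(P^*)+2n\eta\le(4+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

## 7. The original move types

This section is not needed for Theorem 1. Groß et al. use the following moves.

* A *connecting move* adds edges that form a tree once the trees of $A$ are contracted.
* An *edge/set* or *path/set swap* picks $u,v$ in one tree $T$. It adds the edge $uv$, or a shortest $u$–$v$ path in the graph where the other trees are contracted and the other vertices of $T$ are removed. It then deletes edges of the $u$–$v$ path of $T$, preserving feasibility.

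For efficiency, [6] enumerates only certain consecutive deletion sets. Here we allow every feasible deletion set; the best one can be found as in Section 6.

**Proposition 5.** *If none of these moves decreases $\phi$, then $d(A^\circ)\le8\,\mathrm{OPT}$.*

*Proof.* Our joins are connecting moves. The proofs of (J) and of $d_j\ge0$ used only joins, so both still hold.

Define $g_j$ by $g_1=d$ and recurrence (1) without the term $-w_j$. Then $0\le g_j\le d$. For $u,v\in T_j$, the value $g_j(u,v)$ is the length of a $u$–$v$ walk whose inner nodes are contracted trees among $T_1,\dots,T_{j-1}$. So a swap at $u,v$ needs to add length at most $g_j(u,v)$. Merging trees never increases the sum of widths. Hence (S) holds with $g_j$ in place of $d_j$, and Lemma 3 applies to $T_j$ with $\ell=g_j$.

The lengths $d_j+g_j$ satisfy (5), and $d_1+g_1=2d$. Applying Lemma 4 to these lengths and to $P^*$ gives forests $H_j$ with
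$$d(A^\circ)\le2\sum_j\phi_{g_j}(H_j)\le2\sum_j\phi_{d_j+g_j}(H_j)\le2\,\phi_{2d}(P^*)\le4\,\phi(P^*)\le8\,\mathrm{OPT}.\qquad∎$$
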